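\documentclass[12pt]{amsart}
\usepackage{amssymb,amsfonts,amsthm}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\numberwithin{equation}{section}
\newcommand{\E}{\mathbb{E}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\LL}{\mathcal{L}}

\title[Exponential backoff for two stations]{The stability region and the speed of convergence of exponential backoff for two stations}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We study stations with queues that share a channel by exponential backoff with base $b$. We prove that a system of two stations is positive recurrent if and only if the total arrival rate is less than $1/b$, and that this condition is necessary for any larger number of stations. For binary exponential backoff the two-station capacity is therefore exactly $1/2$. In the stable region, the distance to equilibrium is $t^{1-\kappa+o(1)}$ for an exponent $\kappa$ which we identify. We also give explicit conditions for the moments of the backlog to be finite, and locate the transition from recurrence to transience.
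\end{abstract}

\vskip .3in
Exponential backoff is the rule by which stations on an Ethernet resolve conflicts \cite{MB}. A station whose message has collided $k$ times sends it again with probability $b^{-k}$ per unit of time, the usual choice being $b=2$. The first question about such a protocol is how much traffic it can carry. We answer it for two stations, and we determine how fast the system then approaches equilibrium.

When every message acts as a station of its own, binary exponential backoff is unstable at every positive arrival rate \cite{A}, and Goldberg and Lapinskas have recently shown that so is every backoff protocol \cite{GL}. The situation is different for a fixed number $n$ of stations with queues. Goodman, Greenberg, Madras and March \cite{GGMM} proved that for $b=2$ this system is positive recurrent when the total rate $\lambda$ is small enough, depending on $n$; see \cite{AGM} for an improved bound. They examined the case $n=2$ in detail. For two equal rates, the range known to be stable extends to $\lambda=0.3$; see \cite{GGMM,BC}. In the other direction, H{\aa}stad, Leighton and Rogoff \cite{HLR} proved instability for equal rates when $\lambda$ exceeds about $0.567+1/(4n-2)$, and for $\lambda>1/2$ when $n$ is large. For two stations this leaves the interval from $0.3$ to about $0.73$ undecided.

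The closest earlier work is that of Borgonovo and Cesana \cite{BC}. From a simplified description of the two-station system near capacity, they obtain the value $0.6096$. Stations that never run out of messages are treated in \cite{BB}; see also \cite{CMB}. The stability condition for queues in the regime considered here is among the problems left open in \cite{BB}.

We prove that two stations are positive recurrent exactly when $\lambda_1+\lambda_2<1/b$. In particular, $0.6096$ is not the threshold for positive recurrence. The threshold $1/b$ is followed by a region in which the system is null recurrent. It is preceded by a region in which an equilibrium exists but the mean backlog is infinite; for $b=2$ and equal rates, that region begins at $\lambda=(7-\sqrt{17})/8\approx0.3596$. For $n\ge3$ we prove that $\lambda<1/b$ is necessary, whatever the individual rates, but we do not determine the stability region.

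Our starting point is an idea of Li and Young \cite{LY}. In their particle system, a particle with a slow clock can do nothing until that clock rings. They take negative powers of the clock rates as a Lyapunov function, deduce moments of the return time to a set of active states, and obtain a sharp polynomial rate from renewal theory. A station that has backed off is a slow clock of this kind, and we follow the same plan.

\medskip
\noindent{\it One slow clock versus a succession of them.}
A waiting station accumulates messages. When it finally gets through, it holds the channel until its queue is empty, and this slows the clock of the other station. Each long wait thus produces another, whose length is a random multiple of the first. Stability and the speed of convergence are governed by the products of these multiples. That such products produce power laws goes back to Kesten \cite{K}, and they produce a region of null recurrence in the polling systems of \cite{MMPP}. We also use the methods of fluid limits \cite{D} and of drift over state-dependent times \cite{MT}.

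\medskip
\noindent{\it Organization of this paper:} The model and the results are in Section 1. Section 2 establishes the Lyapunov estimate, by identifying the large-scale motion of the system. The theorems are proved in Section 3.

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Model and results}

\subsection{Precise description of the protocol} \

\medskip
Fix $b>1$, $n\ge2$ and rates $\lambda_1,\dots,\lambda_n\in(0,1)$, and let $\lambda=\sum\lambda_i$. Station $i$ has a queue length $q_i\ge0$ and a counter $k_i\ge0$, with $k_i=0$ if $q_i=0$. We write
$$
X_i=b^{k_i},\qquad p_i=\mathbf 1_{\{q_i>0\}}/X_i,\qquad Q=\sum_i q_i .
$$
In each time slot the following steps take place, with all random choices independent.
\begin{enumerate}
\item Station $i$ sends with probability $p_i$.
\item If $i$ is the only sender, it \emph{succeeds}: $q_i$ decreases by one and $k_i$ is set to $0$. If there are several senders, they \emph{collide}, and each adds one to its counter.
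\item Station $i$ receives a new message with probability $\lambda_i$.
\end{enumerate}
Let $x_t$ be the state at the beginning of slot $t$, let $P$ be the transition kernel, and put $\LL f=Pf-f$. The empty state $o$ can be reached from every state. We take as state space the set of states that can be reached from $o$, so that the chain is irreducible and aperiodic. When it is positive recurrent, $\pi$ denotes its invariant probability, and $\pi(f;A)$ stands for $\int_A f\,d\pi$.

\subsection{The process of alternating captures} \

\medskip
Let $n=2$. The following picture is heuristic at this point; it is justified in Section 2. Suppose station 1 has a long queue $y$ and both counters are zero. Station 1 will soon \emph{capture} the channel, an effect well known in practice \cite{RY}, and it empties its queue in time $D=y/(1-\lambda_1)$. Until then every attempt of station 2 collides, so its attempts are spaced at geometrically growing intervals. After time $D$, each attempt collides with probability $\lambda_1$. When station 2 succeeds, at time $W$, it holds about $\lambda_2W$ messages, and the roles are exchanged.

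Here are the corresponding definitions. Let $E_l$, $l\in\mathbb Z$, be independent exponential variables of mean one, and put $S_k=\sum_{l\le k}b^lE_l$. Given $a\in(0,1)$, mark each $k$ independently with probability $1-a$, and for $D>0$ let
$$
W_a(D)=\min\{S_k:\ S_k>D,\ k\text{ is marked}\}.
$$
Define the random maps
$$
F_1(y)=\lambda_2W_{\lambda_1}\Big(\frac y{1-\lambda_1}\Big),\qquad
F_2(y)=\lambda_1W_{\lambda_2}\Big(\frac y{1-\lambda_2}\Big).
$$
Let $Y_N(y)$ be the result of applying $F_2\circ F_1$ to $y$ a total of $N$ times, with an independent copy of each map at each use, and write $Y_N=Y_N(1)$. Finally, let
$$
\Lambda(s)=\lim_{N\to\infty}\frac1N\log\E Y_N^s,\qquad
\gamma=\lim_{N\to\infty}\frac1N\E\log Y_N,\qquad
s_*=\log_b\frac1{\max(\lambda_1,\lambda_2)} .
$$
For an integer $r\ge1$ and $a<b^{-r}$ set
$$
m_r(a)=\Big(\frac a{1-a}\Big)^r\ \sum_{k=0}^r\binom rk\prod_{l=1}^k\frac{b^l-1}{1-ab^l},
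$$
and set $m_r(a)=\infty$ for $a\ge b^{-r}$. In particular $m_1(a)=ab/(1-ab)$ for $a<1/b$.

\subsection{Statement of results} \

\bigskip\noindent
{\bf Proposition 1.} {\it The limit $\gamma$ exists. The function $\Lambda$ is well defined, finite and convex on $[0,s_*)$, with $\Lambda(0)=0$ and $\Lambda(s)\to\infty$ as $s\uparrow s_*$. For integers $1\le r<s_*$,}
$$
\Lambda(r)=\log\big(m_r(\lambda_1)\,m_r(\lambda_2)\big).
$$

\medskip\noindent
{\bf Theorem 1 (Stability region).} {\it For $n=2$, the chain is positive recurrent if and only if
$$
\lambda_1+\lambda_2<1/b .
$$
For every $n\ge2$, it is not positive recurrent when $\lambda\ge1/b$.}

\bigskip
In the remaining statements $n=2$. If $\lambda<1/b$, then $s_*>1$ and $m_1(\lambda_1)m_1(\lambda_2)<1$, so $\Lambda(1)<0$. Hence $\Lambda$ has a unique positive zero $\kappa$, and $1<\kappa<s_*$.

\bigskip\noindent
{\bf Theorem 2 (Speed of convergence).} {\it If $\lambda<1/b$, then for every state $x$, as $t\to\infty$,}
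$$
\|P^t(x,\cdot)-\pi\|_{TV}=t^{1-\kappa+o(1)},\qquad \pi(Q>t)=t^{1-\kappa+o(1)} .
$$

\medskip\noindent
{\bf Theorem 3 (Moments of the backlog).} {\it Let $\lambda<1/b$ and let $r\ge1$ be an integer. Then $\pi(Q^r)$ is finite if $m_{r+1}(\lambda_1)m_{r+1}(\lambda_2)<1$, and infinite if this product exceeds $1$. For $b=2$ and $\lambda_1=\lambda_2$, the mean backlog is finite if $\lambda<(7-\sqrt{17})/8$ and infinite if $\lambda>(7-\sqrt{17})/8$.}

\bigskip\noindent
{\bf Theorem 4 (Recurrence and transience).} {\it The chain is recurrent if $\gamma<0$ and transient if $\gamma>0$. One has $\gamma<0$ in a neighborhood of each point of the segment $\lambda_1+\lambda_2=1/b$, $\lambda_1,\lambda_2>0$. Thus the chain is null recurrent on this segment and in an open region beyond it.}

\bigskip
The cases of equality in Theorem 3, and the case $\gamma=0$ in Theorem 4, are not decided here.

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
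\section{The Lyapunov estimate}

In this section $n=2$, except in Lemma \ref{capture}(a), and $\{i,j\}=\{1,2\}$. Put
$$
|x|=X_1+X_2+Q .
$$
Our Lyapunov function is $|x|^s$. It combines negative powers of the clock rates, as in \cite{LY}, with the backlog.

\begin{thm}\label{drift}
Let $0<s<s_*$ and $\Lambda(s)<0$. There are a constant $T$ and a finite set $\mathcal A$ such that every $x\notin\mathcal A$ admits a stopping time $\tau$ with
$$
1\le\tau\le T|x|\qquad\text{and}\qquad \E_x|x_\tau|^s\le\tfrac12|x|^s .
$$
\end{thm}

The function $|x|^s$ need not decrease in one slot, or even in one capture. We therefore follow the system through many captures, and show that the successive backlogs are described by the maps $F_1$ and $F_2$.

We need a version of $W_a$ in which the clock is already slow at time $0$. For $\xi=b^{l_0}$ with $l_0\in\mathbb Z$, and $D\ge0$, define $W_a(D,\xi)$ as before, using the points $S_k=\sum_{l=l_0}^kb^lE_l$, $k\ge l_0$. Put $W_a(D,0)=W_a(D)$ for $D>0$, and $W_a(0,0)=0$.

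\begin{lem}\label{W}
If $s>0$ and $ab^s<1$, then $\E W_a(D,\xi)^s\le C(D+\xi)^s$, with $C=C(a,b,s)$. If $ab^s=1$ and $D>0$, then $\E W_a(D)^s=\infty$. For integers $r\ge1$ with $ab^r<1$,
$$
\E W_a(D)^r=D^r\sum_{k=0}^r\binom rk\prod_{l=1}^k\frac{b^l-1}{1-ab^l}.
$$
\end{lem}

\begin{proof}
Let $\zeta_t=b^k$, where $S_k$ is the first point after $t$. For $\xi>0$ this is a Markov process that starts at $\xi$ and jumps from $z$ to $bz$ at rate $1/z$. So for integers $r\ge1$,
$$
\E\zeta_t^r=\xi^r+(b^r-1)\int_0^t\E\zeta_u^{r-1}\,du .
$$
By induction $\E\zeta_t^r\le C_r(\xi+t)^r$. For fixed $t>0$ we may let $\xi\to0$, since $\zeta_t$ converges almost surely and all its moments stay bounded. Thus the bound holds also for $\xi=0$, and in that case
\begin{equation}\label{zeta}
\E\zeta_t^r=\frac{t^r}{r!}\prod_{l=1}^r(b^l-1).
\end{equation}

By lack of memory, $W_a(D,\xi)=D+\zeta_DU$, where $U$ is independent of $\zeta_D$ and has the law of $\sum_{l=0}^Lb^lE_l$, with $L$ independent and $\PP[L=l]=(1-a)a^l$. The moment $\E[U^s\,|\,L]$ lies between two constant multiples of $b^{Ls}$. Hence $\E U^s<\infty$ exactly when $ab^s<1$, which proves the first two assertions.

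In law, $U=E_0+bBU'$, where $B$ is a Bernoulli variable of mean $a$, $U'$ is a copy of $U$, and $E_0,B,U'$ are independent. The identity $\E f(E_0)-\E f'(E_0)=f(0)$ gives $\E U^r-r\E U^{r-1}=ab^r\E U^r$. Therefore $\E U^r=r!/\prod_{l=1}^r(1-ab^l)$. Now expand $(D+\zeta_DU)^r$ and use \eqref{zeta}.
\end{proof}

\begin{proof}[Proof of Proposition 1]
The function $W_a(D)$ is nondecreasing in $D$, and $W_a(bD)$ has the law of $bW_a(D)$. The same is then true of $Y_N(y)$. Placing $y$ between consecutive powers of $b$, we obtain, in the stochastic order,
\begin{equation}\label{sandwich}
b^{-1}y\,Y_N\ \le\ Y_N(y)\ \le\ b\,y\,Y_N .
\end{equation}
Also $F_i(y)\ge\lambda_jy$, so $Y_N\ge(\lambda_1\lambda_2)^N$. By Lemma \ref{W}, $\mu_N(s)=\E Y_N^s$ is finite for $s<s_*$. By \eqref{sandwich}, $\log\mu_N(s)$ is additive in $N$ up to an error of at most $s\log b$, and $\E\log Y_N$ is additive up to an error of at most $\log b$. Hence both limits exist, and
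\begin{equation}\label{additive}
|\log\mu_N(s)-N\Lambda(s)|\le s\log b,\qquad |\E\log Y_N-N\gamma|\le\log b .
\end{equation}
Convexity passes from $\log\mu_N$ to $\Lambda$. By Lemma \ref{W}, $\mu_1(s_*)=\infty$, so Fatou's lemma and \eqref{additive} give $\Lambda(s)\to\infty$ as $s\uparrow s_*$. For integers $r<s_*$, the same lemma gives $\E Y_1(y)^r=m_r(\lambda_1)m_r(\lambda_2)\,y^r$ for every $y$.
\end{proof}

We now return to the protocol. The next lemmas concern sequences of initial states, with the index suppressed. The scale $R$ tends to infinity through powers of $b$. ``With high probability'' means with probability tending to one, and $o(R)$ is understood in probability. The lemmas will also be applied to random initial states whose rescaled coordinates converge in law; this is done by conditioning and Skorokhod's representation.

\begin{lem}\label{phase}
Suppose that initially $X_i=1$ and $X_j\to\infty$. Let $w$ be the time just after the first success of $j$. With high probability, $w<\infty$, $X_i(w)=1$ and $q_i(w)\le1$. If in addition $q_i/R\to y<\infty$ and $X_j/R\to\xi<\infty$, then
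$$
w/R\ \longrightarrow\ W_{\lambda_i}\big(y/(1-\lambda_i),\,\xi\big)\quad\text{in law.}
$$
\end{lem}

\begin{proof}
It is enough to treat the case $(y,\xi)\ne(0,0)$. Indeed, choosing $R$ comparable to $q_i+X_j$ and passing to subsequences then gives the first assertion. It also gives tightness of $w/(q_i+X_j)$, and hence the case $(0,0)$.

Let $X$ be the initial value of $X_j$. Let $t_0<t_1<\cdots$ be the slots in which $j$ would send if all its attempts collided. With $t_{-1}=-1$, the gaps $t_l-t_{l-1}$ are independent geometric variables with means $Xb^l$, independent of the arrivals and of the random choices of $i$. Let $g_l$ be independent geometric variables of mean $b$. We use $g_l$ as the time until $i$ sends again, should it collide in slot $t_l$ with counter $0$. By a union bound, the event
$$
\mathcal G=\big\{g_l\le(Xb^l)^{1/4}\ \text{ and }\ t_{l+1}-t_l>(Xb^l)^{1/2}\ \text{ for all }l\ge0\big\}
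$$
has probability $1-O(X^{-1/4})$.

On $\mathcal G$, station $i$ succeeds after each collision before $j$ sends again. So $X_i=1$ in every slot $t_l<w$, and the attempt of $j$ in that slot succeeds if and only if $i$ is empty. Before time $w$, station $i$ succeeds in every slot in which it is nonempty, except for $g_l$ slots for each collision. On $\mathcal G$, at most $O(\sqrt R)$ slots are lost in this way up to any fixed multiple of $R$. By the law of large numbers, the first time $\theta$ at which $i$ is empty satisfies
$$
\theta/R\to D:=y/(1-\lambda_i),
$$
and all attempts of $j$ before $\theta$ collide.

Index the attempts so that the one made with $X_j=Rb^k$ has index $k$. Divided by $R$, their times converge jointly in law to the points $S_k$ that define $W_{\lambda_i}(D,\xi)$. Almost surely none of these points equals $D$. Fix $L$. With high probability, the first $L$ attempts after $\theta$ are the first $L$ attempts after $DR$. Their distances from $\theta$ and from one another tend to infinity in probability.

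Once $i$ has been empty, and until its next collision, $q_i(t)$ is the number of arrivals at $i$ in slot $t-1$. After such a collision, the time that $i$ needs to become empty again is tight, since $\lambda_i<1$. Hence, with high probability, each of the $L$ attempts, up to the first success, succeeds if and only if $i$ had no arrival in the preceding slot. These events have probability $1-\lambda_i$ and are independent of one another and of the $t_l$. They provide the marks, and letting $L\to\infty$ gives the limit law. Since $i$ is empty when $j$ succeeds, $X_i(w)=1$ and $q_i(w)\le1$.
\end{proof}

A station is called \emph{saturated} if its queue is infinite. A station that starts with $q$ messages behaves like a saturated one during the first $q$ slots.

\begin{lem}\label{capture}
{\rm(a)} Let $n\ge2$. There is $c>0$ with the following property. If $i$ is saturated and $X_i=1$, then with probability at least $c$ all other stations are nonempty from time $1$ on and never succeed.

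{\rm(b)} Let $n=2$, with at least one station saturated. Almost surely there is a saturated station $i$ such that $X_i=1$ infinitely often and $X_j\to\infty$.
\end{lem}

\begin{proof}
(a) Suppose first that all other stations are nonempty, and let $\rho=\sum_{j\ne i}p_j$. Divide time into rounds, a new round beginning whenever $X_i=1$. Station $i$ sends in the first slot of a round. The round is \emph{clean} if no other station sends in any later slot of it. No other station succeeds in a clean round.

A round is unclean with probability at most $b\rho^2$. Indeed, its first slot must be a collision, and another station must then send during a wait of mean $b$. On the other hand, in the first slot $\rho$ decreases on average by
$$
(1-b^{-1})\sum_{j\ne i}p_j^2\ \ge\ (1-b^{-1})\rho^2/n,
$$
and it does not change in the rest of a clean round. Let $\rho_r$ be the value at the start of round $r$, redefined as $0$ after the first unclean round. Then $\sum_r\E\rho_r^2\le nb\rho_0/(b-1)$. So the probability that some round is unclean is at most $nb^2\rho_0/(b-1)$. Choose $k_0\ge1$ so that this is at most $1/2$ when all other counters are at least $k_0$.

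From a general state with $X_i=1$, prescribe the following. In slot $0$ every station receives a message. Then, as long as some other counter is below $k_0$, the senders are exactly $i$ and the stations with such counters. Then $i$ sends alone. This takes at most $k_0+2$ slots, has probability bounded below, and involves no success of another station. Part (a) follows.

(b) After a collision, the next slot with a sender is a success with probability at least $1-1/b$. So there are infinitely many successes. Suppose a saturated station $i$ succeeds infinitely often. By (a) and L\'evy's zero-one law, $j$ then succeeds only finitely often, almost surely, and so $X_j\to\infty$.

It remains to exclude that $i$ is the only saturated station and succeeds only finitely often. On this event $X_i\to\infty$, while $X_j=1$ infinitely often. Apply Lemma \ref{phase} with the roles of $i$ and $j$ exchanged, noting that the queue length of the waiting station plays no part in it. At the times when $X_j=1$, the conditional probability of a further success of $i$ tends to one. By L\'evy's law, the event has probability zero.
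\end{proof}

Call a state \emph{$i$-standard} if $X_1=X_2=1$ and $q_j\le1$. Let $\lambda_*=\min(\lambda_1,\lambda_2)$.

\begin{lem}\label{standard}
{\rm(a)} Each standard state admits a stopping time $w$ such that the following holds. If $x$ is $i$-standard and $Q(x)/R\to y\in(0,\infty)$, then $x_w$ is $j$-standard with high probability, and
$$
\big(w/R,\ Q(x_w)/R\big)\longrightarrow\big(F_i(y)/\lambda_j,\ F_i(y)\big)\quad\text{in law.}
$$

{\rm(b)} Let $|x|\to\infty$ and $|x|\le R<b|x|$. Along a subsequence there are stopping times $w$ such that $x_w$ is standard with high probability, and its type, $w/R$ and $Q(x_w)/R$ converge jointly in law. The limits $v_0$ and $y_0$ of the last two satisfy $y_0>0$ and $\E(v_0+y_0)^s\le C_s$ for $s<s_*$, where $C_s$ does not depend on the sequence.

In both cases $Q(x_t)\ge\lambda_*Q(x)-o(R)$, uniformly for $t\le w$.
\end{lem}

\begin{proof}
(a) Let $\theta_K$ be the first time at which $X_i=1$ and $X_j\ge K$. If $i$ is saturated, $\theta_K$ is finite by Lemma \ref{capture}(b). So we can let $K=K(q_i)$ tend to infinity so slowly that, with high probability, $\theta_K$ and $X_j(\theta_K)$ are at most $\sqrt{q_i}$. Let $w$ be the time just after the first success of $j$ following $\theta_K$. Apply Lemma \ref{phase} at time $\theta_K$, with $\xi=0$. By the law of large numbers, $q_j(w)=\lambda_jw+o(R)$.

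(b) Pass to a subsequence along which each $q_i/R$ and $X_i/R$ converges, and each $q_i$ and $X_i$ is constant or tends to infinity. We first find a stopping time $\theta$ at which, with high probability, one counter is zero and the other tends to infinity.

If both counters are constant, some queue tends to infinity. Lemma \ref{capture}(b) then provides $\theta=o(R)$ as in (a), with both $X_i(\theta)$ and $X_j(\theta)$ of size $o(R)$.

Otherwise we may assume $X_j\ge X_i$ and $X_j\to\infty$. If $X_i=1$, take $\theta=0$. If not, both stations are nonempty, and we let $\theta$ be the end of the first slot with a sender. Then $\theta/R$ converges in law to zero or to an exponential variable of mean at most one. This slot is a collision with probability at most $1/X_j$. If $X_i/X_j\to0$, the sender is $i$ with high probability. Hence the counter that is not reset tends to infinity.

In all cases $x_\theta/R$, written in the coordinates $q_i,X_i$, has a nonzero limit in law. Its coordinates are at most $1+\lim\theta/R$. Relabel so that $X_i(\theta)=1$, apply Lemma \ref{phase} at time $\theta$, and let $w$ be the time it provides. Then
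$$
Q(x_w)=q_j(\theta)+\lambda_j(w-\theta)+o(R).
$$
This shows that $y_0>0$, and Lemma \ref{W} gives the moment bound.

For the last assertion, $Q$ decreases by $o(R)$ before time $\theta$ (or $\theta_K$). At time $\theta+u\le w$ it is at least
$$
(q_i(\theta)-u)_++q_j(\theta)+\lambda_ju-o(R)\ \ge\ \lambda_jQ(x_\theta)-o(R). \qedhere
$$
\end{proof}

\begin{proof}[Proof of Theorem \ref{drift}]
For integers $r\ge1$ we have $\LL X_i^r\le b^rX_i^{r-1}$, and $Q$ grows by at most $2$ per slot. By induction on $r$, every stopping time $\tau\le u$ satisfies
\begin{equation}\label{crude}
\E_x|x_\tau|^r\le C_r(|x|+u)^r .
\end{equation}

Take any sequence with $|x|\to\infty$, and $R$ as in Lemma \ref{standard}(b). Along a subsequence, apply part (b) of that lemma once and part (a) a further $N$ times. Let $w_N$ be the total time used, with $w_N=\infty$ if some step does not end in a standard state. Then $(w_N/R,\,Q(x_{w_N})/R)$ converges in law to a pair $(v_N,y_N)$, where $y_N$ arises from $y_0$ by applying $F_1$ and $F_2$ alternately. By \eqref{sandwich}, \eqref{additive} and Lemma \ref{W},
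$$
\E y_N^s\le Ce^{N\Lambda(s)/2},
$$
with $C$ independent of $N$ and of the sequence. Fix $N$ so that this is at most $b^{-s}/8$. Fix also $s'\in(s,s_*)$. Since $v_N\le v_0+(y_1+\dots+y_N)/\lambda_*$, the moment $\E v_N^{s'}$ is bounded independently of the sequence.

For $A\ge1$ let $\tau=\min(w_N,\lceil AR\rceil)$. On $\{w_N\le AR\}$ we have $|x_\tau|=Q(x_{w_N})+2$. By \eqref{crude}, the variables $(|x_\tau|/R)^s$ are uniformly integrable. So
$$
\limsup R^{-s}\,\E\big[|x_\tau|^s;\,w_N\le AR\big]\le b^{-s}/8 .
$$
For an integer $r>s$, the inequalities of H\"older and Markov, together with \eqref{crude}, give
$$
\limsup R^{-s}\,\E\big[|x_\tau|^s;\,w_N>AR\big]\le C\,A^{\,s-s'(1-s/r)},
$$
where $C$ depends neither on $A$ nor on the sequence. Choose $r$ so that the exponent is negative, and then $A$ so that the right side is at most $b^{-s}/8$.

Put $T=2Ab$. We have shown that every sequence with $|x|\to\infty$ has a subsequence, and stopping times $1\le\tau\le T|x|$, with $\limsup\E_x|x_\tau|^s/|x|^s\le1/4$. So only finitely many states can violate the conclusion.
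\end{proof}

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Completing the proofs}

\subsection{Facts from probability} \

\medskip
The following statements concern an irreducible aperiodic chain on a countable space. We write $\tau_Z=\inf\{t\ge1:x_t\in Z\}$.

\medskip\noindent
{\bf (A) Return times and convergence.} If $s>1$ and $\E_x\tau_Z^s<\infty$ for all $x$ and some finite set $Z$, then the return time to any single state has a finite moment of order $s$. This follows by making a geometric number of returns to $Z$. The chain is then positive recurrent, and Pitman's theorem \cite{P} gives
$$
t^{s-1}\|P^t(x,\cdot)-\pi\|_{TV}\to0\qquad\text{for every }x .
$$

\medskip\noindent
{\bf (B) Excursions.} If the chain is positive recurrent, $Z$ is nonempty and $g\ge0$, then
$$
\pi(g)=\sum_{z\in Z}\pi(z)\,\E_z\sum_{0\le t<\tau_Z}g(x_t).
$$

\medskip\noindent
{\bf (C) Mean drift.} If $\E_\pi|f(x_1)-f(x_0)|<\infty$, then $\pi(\LL f)=0$, whether or not $f$ is integrable. To see this, truncate $f$ at $\pm K$ and use dominated convergence for the increment.

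\subsection{Necessity of the condition $\lambda<1/b$} \

\medskip
Let $n\ge2$ and $\lambda\ge1/b$, and suppose that $\pi$ exists. We use the function
$$
V=M+bQ,\qquad M=\max(b,X_1,\dots,X_n).
$$
It is a variant of the potential in \cite{HLR}, with the sum of the $X_i$ replaced by their maximum.

In a given state, let $\beta$ be the probability that some station sends. Let $\sigma_i$ be the probability that $i$ succeeds, and $\chi=\beta-\sum\sigma_i$ the probability of a collision. Put $I_i=\prod_{j\ne i}(1-p_j)$, so that $I_i=1-\beta+\sigma_i$. If $i$ is nonempty, then
$$
\LL X_i=p_i\big[(1-I_i)(b-1)X_i-I_i(X_i-1)\big]=b\beta-1-(b-1)\sigma_i .
$$
Suppose some counter is positive, and let $i$ be a station with $X_i=M$. After one slot, $M$ is at least $\max(X_i,b)$. Hence
$$
\LL M\ge\LL X_i+(b-1)\sigma_i=b\beta-1 .
$$
Since $\LL Q=\lambda-\beta+\chi$, we get $\LL V\ge b\lambda-1+b\chi$.

If all counters are zero, then $\LL M=0$ and $\LL V=b(\lambda-\mathbf 1_Z)$. Here $Z$ is the set of states in which all counters are zero and exactly one station is nonempty. In all cases, therefore,
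$$
\LL V\ge\chi-(b-1)\mathbf 1_Z .
$$
The expected absolute increment of $V$ is bounded, because that of each $X_i$ is at most $b$. For every $K$ we have $\LL(V-K)_+\ge\mathbf 1_{\{V\ge K\}}\LL V$. So (C) gives
\begin{equation}\label{balance}
\pi(\chi;\,V\ge K)\le(b-1)\,\pi(Z\cap\{V\ge K\}).
\end{equation}

We claim that, for $z\in Z$,
\begin{equation}\label{many}
\E_z\sum_{0\le t<\tau_Z}\chi(x_t)\mathbf 1_{\{V(x_t)\ge V(z)\}}\ \longrightarrow\ \infty\qquad\text{as }Q(z)\to\infty .
\end{equation}
Let $i$ be the nonempty station in $z$, and fix $j\ne i$. Since $V(z)=b+bQ(z)$ and $Q$ decreases by at most one per slot, $V(x_t)\ge V(z)$ whenever $X_j(t)\ge b(t+1)$.

Replace $i$ by a saturated station, and consider the event of Lemma \ref{capture}(a). On it, at least two stations are nonempty at all times $t\ge1$. Station $j$ collides in the slots $t_k=G_0+\dots+G_k$, with $X_j(t_k)=b^k$. Here the $G_l$ are independent geometric variables with means $b^l$, which we take to be defined on the whole probability space. The ratio $t_k/b^k$ converges in law to $S_0$, and $\PP[S_0<\varepsilon]>0$ for every $\varepsilon>0$. By Kolmogorov's zero-one law, $\liminf t_k/b^k=0$ almost surely.

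Thus, with positive probability, the saturated system never returns to $Z$ and has infinitely many collisions in slots $t$ with $X_j(t)\ge b(t+1)$. It agrees with the original system during the first $Q(z)$ slots. The sum in \eqref{many} has the same expectation as the corresponding number of collisions, so \eqref{many} follows by monotone convergence.

Choose $K$ so large that the expectation in \eqref{many} is at least $b$ for all $z\in Z$ with $V(z)\ge K$. By (B),
$$
\pi(\chi;\,V\ge K)\ge b\,\pi(Z\cap\{V\ge K\}).
$$
The set on the right contains states that can be reached from $o$: let two stations collide, let one of them succeed, and let the other receive many messages before it succeeds in turn. So this set has positive measure, and we have contradicted \eqref{balance}. \qed

\subsection{Proofs of the theorems} \

\medskip
From now on $n=2$.

\begin{proof}[Proof of Theorem 1]
Necessity was proved in Sect. 3.2. Let $\lambda<1/b$ and $1<s<\kappa$, so that $\Lambda(s)<0$. Starting from $x\notin\mathcal A$, apply Theorem \ref{drift} repeatedly. This gives stopping times $0=\tau_0<\tau_1<\cdots$, and we stop at the first index $\nu$ with $x_{\tau_\nu}\in\mathcal A$. Then
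\begin{equation}\label{iterate}
\E_x\big[|x_{\tau_k}|^s;\,k<\nu\big]\le2^{-k}|x|^s,\qquad
\tau_{\mathcal A}\le T\sum_{k<\nu}|x_{\tau_k}| .
\end{equation}
By Minkowski's inequality, $\E_x\tau_{\mathcal A}^s\le C|x|^s$. Each state has finitely many successors, so $\E_x\tau_{\mathcal A}^s$ is finite also for $x\in\mathcal A$. By (A), the chain is positive recurrent, and
\begin{equation}\label{upper}
\|P^t(x,\cdot)-\pi\|_{TV}=o(t^{1-s})\qquad\text{for all }s<\kappa . \qedhere
\end{equation}
\end{proof}

\begin{proof}[Proof of Theorem 2]
Since $Q(x_t)\le Q(x)+2t$, we have
$$
\pi\big(Q>Q(x)+2t\big)\le\|P^t(x,\cdot)-\pi\|_{TV}.
$$
In view of \eqref{upper}, it suffices to prove that $\pi(Q>t)\ge c\,t^{1-s}$ for every $s>\kappa$ and $t\ge1$, with $c=c(s)>0$.

There are $N\ge1$ and $h=b^l$, $l\ge1$, such that
$$
\PP[Y_N>bh]>h^{-s}.
$$
Otherwise $\E Y_N^{s'}$ would be bounded in $N$ for every $s'<s$, whereas $\Lambda>0$ on $(\kappa,s_*)$.

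Consider $1$-standard states with $Q(x)/R\to y\in[1,b]$, and apply Lemma \ref{standard}(a) a total of $2N$ times. With high probability the chain avoids $o$ and arrives at a $1$-standard state. The backlog there, divided by $R$, converges in law to $Y_N(y)$, and
$$
\PP[Y_N(y)>hy]\ge\PP[Y_N>bh]>h^{-s}.
$$
Hence there is $q_0$ with the following property. From every $1$-standard state with $Q\ge q_0$, the chain reaches a $1$-standard state with at least $h$ times the backlog, before visiting $o$, with probability at least $h^{-s}$.

An excursion from $o$ reaches such a starting state with positive probability. So it reaches $Q\ge q_0h^k$ with probability at least $c\,h^{-ks}$. Having done so, it spends at least $q_0h^k/2$ slots in $\{Q>q_0h^k/2\}$. By (B) with $Z=\{o\}$,
$$
\pi(Q>q_0h^k/2)\ge c'h^{k(1-s)}\qquad\text{for all }k . \qedhere
$$
\end{proof}

\begin{proof}[Proof of Theorem 3]
By Theorem 2, $\pi(Q^r)$ is finite if $\kappa>r+1$ and infinite if $\kappa<r+1$. By Proposition 1, these are the cases in which $m_{r+1}(\lambda_1)m_{r+1}(\lambda_2)$ is less than $1$ and greater than $1$, respectively. For $b=2$ and $a<1/4$,
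$$
m_2(a)=\frac{2a^2(3-4a)}{(1-a)(1-2a)(1-4a)} .
$$
So $1-m_2(a)$ has the sign of $8a^2-7a+1$, whose smaller root is $(7-\sqrt{17})/16$.
\end{proof}

\begin{proof}[Proof of Theorem 4]
\emph{Recurrence.} If $\gamma<0$, choose $N$ with $\E\log Y_N<-\log b$. Then $\log\mu_N(s)+s\log b<0$ for small $s>0$, and $\Lambda(s)<0$ by \eqref{additive}. Theorem \ref{drift} applies, and the first inequality in \eqref{iterate} shows that $\nu<\infty$ almost surely. So the finite set $\mathcal A$ is reached from every state.

\smallskip
\emph{Transience.} If $\gamma>0$, choose $N$ so that $H=\lambda_*^2Y_N/b$ satisfies $\E\log H>0$. As $H$ is bounded below by a positive constant, there is $s>0$ with $\E H^{-s}<1$. Put $\varepsilon=\lambda_*^{2N+2}/4$. We claim that there is $q_0$ such that every $x$ with $Q(x)\ge q_0$ admits a bounded stopping time $\tau\ge1$ with
\begin{equation}\label{escape}
Q(x_t)\ge\varepsilon Q(x)\ \text{ for }t\le\tau,\qquad \E_xQ(x_\tau)^{-s}\le Q(x)^{-s}.
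\end{equation}
It suffices to find such times along a subsequence of any sequence with $Q(x)\to\infty$. There are two cases.

Suppose $|x|/Q(x)$ is bounded. Use Lemma \ref{standard}(b), and part (a) once if necessary, to reach a $1$-standard state. Then use part (a) a further $2N$ times. Let $w$ be the total time. With high probability $Q(x_t)>2\varepsilon Q(x)$ for all $t\le w$. By \eqref{sandwich}, the limit in law of $Q(x_w)/Q(x)$ is stochastically at least $H$.

Suppose $X_j/Q(x)\to\infty$ for some $j$. Let $w=\lceil2Q(x)/\lambda_*\rceil$. With high probability $j$ does not send before time $w$. By the law of large numbers, with high probability $Q(x_t)>2\varepsilon Q(x)$ for all $t\le w$, and $Q(x_w)\ge\frac32Q(x)$.

In both cases let $\tau$ be the minimum of $w$, the first time at which $Q\le2\varepsilon Q(x)$, and a deterministic time that exceeds $w$ with high probability. For large $Q(x)$, the first part of \eqref{escape} then holds surely. By bounded convergence, $\limsup\E_x(Q(x_\tau)/Q(x))^{-s}<1$. This proves the claim.

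Along the successive times given by \eqref{escape}, $Q^{-s}$ is a supermartingale until $Q<q_0$ at one of these times. From a state with $Q\ge2q_0$, the probability that this ever happens is at most $2^{-s}$. If it does not happen, then $Q(x_t)\ge\varepsilon q_0$ for all $t$, and $o$ is never reached. So the chain is transient.

\smallskip
\emph{The sign of $\gamma$ near the critical segment.} For $z>0$,
$$
\log z\le z-1-(1-\log2)\mathbf 1_{\{z>2\}} .
$$
Apply this to $z=Y_1(y)/y$. By Lemma \ref{W} and \eqref{sandwich}, for $\lambda_1,\lambda_2<1/b$ and every $y>0$,
$$
\E\log\frac{Y_1(y)}y\le m_1(\lambda_1)m_1(\lambda_2)-1-(1-\log2)\,\PP[Y_1>2b].
$$
Hence $\gamma$ obeys the same bound. Now $Y_1$ is at least $\lambda_1\lambda_2$ times the first point $S_k$ after $1$, which is an unbounded random variable whose law does not depend on the rates. So $\PP[Y_1>2b]$ is bounded below, locally uniformly in $(\lambda_1,\lambda_2)$. The product $m_1(\lambda_1)m_1(\lambda_2)$ is continuous and equals $1$ on the segment $\lambda_1+\lambda_2=1/b$. Therefore $\gamma<0$ near each point of the segment. Null recurrence on the segment and just beyond it now follows from Theorem 1.
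\end{proof}

\end{document}
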